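\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tn}{{\mathbb{T}^n}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\divo}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Homogenization of the crystalline MCF]{Homogenization of the crystalline mean curvature flow with a periodic driving force in arbitrary dimension}
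\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A crystalline mean curvature flow with a rapidly oscillating periodic driving force is studied in arbitrary dimension. As the period tends to zero, the level set solutions are shown to converge uniformly to the solution of a crystalline flow with a homogeneous and in general nonlinear velocity law. The Wulff shape is an arbitrary polytope, the force may have any sign and size, and the convergence holds through facet breaking and changes of topology. The effective velocity is obtained from a cell problem in which the gradient is confined to a normal cone of the Wulff shape. In contrast to the isotropic case, it is continuous in the normal direction. It is computed for all facet orientations, and an example is given in which every orientation is pinned.
\end{abstract}

\maketitle
\tableofcontents

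\section{Introduction}

Giga and Po\v{z}\'ar \cite{GP3} proved that the crystalline mean curvature flow with a nonuniform driving force has a unique level set flow. Their theorem applies in particular to a crystal in a periodic medium,
\begin{equation}\label{mcf}
V = g\big(\nu,\kappa_\sigma+f(x/\e)\big).
\end{equation}
In this equation $V$, $\nu$ and $\kappa_\sigma$ are the normal velocity, the outer unit normal and the crystalline mean curvature of the boundary of a set in $\Rn$, $n\ge2$, with $\kappa_\sigma\le0$ for convex sets. The anisotropy is \emph{crystalline}: $\sigma(p)=\max_{z\in\W}z\cdot p$ for a convex polytope $\W$, the Wulff shape, with $0$ in its interior. The force $f$ is a function on $\Tn=\Rn/\Z^n$.

Our aim is to determine how the crystal moves when $\e$ is small. The crystalline curvature is nonlocal, and the force can break or bend facets at the scale $\e$. It is therefore not clear that the limit is governed by any law involving only $\nu$ and $\kappa_\sigma$. We show that it always is:
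\begin{equation}\label{eff}
V=\bar g(\nu,\kappa_\sigma).
\end{equation}

To state the result, set $G(q,s):=|q|\,g(q/|q|,s)$, $G(0,s):=0$, and define $\bar G$ from $\bar g$ in the same way. The level set equations of \eqref{mcf} and \eqref{eff} are
\begin{align}
u_t+G\big(\nabla u,\ f(x/\e)-\divo\nabla\sigma(\nabla u)\big)&=0,\label{pde}\\
u_t+\bar G\big(\nabla u,\ -\divo\nabla\sigma(\nabla u)\big)&=0.\label{epde}
\end{align}
Their solutions are the viscosity solutions of \cite{GP3} and \cite{GP2}, respectively.

\begin{theorem}\label{th:main}
Let $\sigma$ be a crystalline anisotropy on $\Rn$ and let $f\in\Lip(\Tn)$. Suppose that $g\in C(\mathcal S^{n-1}\times\R)$, that the functions $g(\nu,\cdot)$ are nondecreasing with a common Lipschitz constant, and that
\begin{equation}\label{coercive}
g(\nu,s)\to\pm\infty\quad\text{as }s\to\pm\infty,\text{ uniformly in }\nu .
\end{equation}
Then there is a continuous function $\bar g:\mathcal S^{n-1}\times\R\to\R$, nondecreasing in the second variable and satisfying
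\begin{equation}\label{bounds}
g(\nu,c+\min f)\le\bar g(\nu,c)\le g(\nu,c+\max f),
\end{equation}
with the following property. If $u_0$ is Lipschitz and constant outside a ball, and $u^\e$, $\bar u$ are the solutions of \eqref{pde}, \eqref{epde} with initial data $u_0$, then
\[
u^\e\to\bar u\quad\text{uniformly on }\Rn\times[0,T]\text{ as }\e\to0,\text{ for every }T>0.
\]
\end{theorem}

No relation between $\W$ and the lattice $\Z^n$ is required. The limit is in general nonlinear even for the linear law $V=\kappa_\sigma+f(x/\e)$. For example, if $\W=[-1,1]^n$ and $f(y)=\sum_i\cos2\pi y_i$, then for the six facet normals in $\R^3$, and for the $2n$ facet normals in general,
\[
\bar g(\nu,c)=\operatorname{sign}(c)\sqrt{(c^2-1)_+};
\]
see Theorem~\ref{th:facet}. A force with zero mean can even pin all orientations at once (Theorem~\ref{th:pinning}). Thus the nonlinear flows \eqref{eff} studied in \cite{GP1,GP2} arise as the large scale description of the linear flow in a periodic medium.

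Let us explain where $\bar g$ comes from. At the scale $\e$ the curvature has the coefficient $1/\e$. A front with average normal $p$ can therefore develop only those corrugations that cost no surface energy. These are the corrugations whose normals stay in the normal cone $N_p$ of $\W$ at the face $\partial\sigma(p)$. This suggests the cell problem
\begin{equation}\label{cell}
G\big(p+\nabla v,\ c+f-\Lambda_p[v]\big)=\lambda\quad\text{on }\Tn,
\end{equation}
where $c$ is the macroscopic curvature and $\Lambda_p[v]$ is a Lagrange multiplier for the constraint $p+\nabla v\in N_p$. We give a meaning to \eqref{cell} (Definition~\ref{def:cell}), prove a comparison principle for it (Theorem~\ref{th:comparison}), and obtain $\bar G(p,c)$ as the critical value of $\lambda$ (Theorem~\ref{th:effective}).

The main difficulty is to show that the macroscopic and the microscopic curvatures add up. Crystalline curvature is not additive, and a corrector added to a faceted test function usually destroys its Cahn--Hoffman vector field. We use two tools. The first says that an \emph{approximate} Cahn--Hoffman vector field, with an error $O(\e^{1+\gamma})$, can be used in place of an exact one (Proposition~\ref{pr:defect}). This gives a two-scale stability theorem for test functions whose gradient is constant up to a power of $\e$ (Theorem~\ref{th:stability}). The second is a quantitative flattening argument which produces such test functions (Section~\ref{sec:convergence}).

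\subsection*{Literature overview}
Crystalline flows go back to Angenent and Gurtin \cite{AG} and to Taylor \cite{T}. Well-posedness in higher dimensions was established in \cite{CMP,CMNP} for laws linear in the curvature, and in \cite{GP1,GP2,GP3} for nonlinear laws.

The closest earlier work is that of Braides, Malusa and Novaga \cite{BMN}. They study \eqref{mcf} in the plane, with a linear law, a square Wulff shape and a layered two-valued force. They determine the limit for rectangles, polyrectangles and some more general sets, including convex ones, and find both pinning and the harmonic mean law for facets. Malusa and Novaga \cite{MN} treat a planar chessboard medium. Both papers follow the breaking of individual edges. Their forces are discontinuous, so their results are not special cases of Theorem~\ref{th:main}. Related effects for lattice energies were found in \cite{BGN}. We know of no earlier homogenization result for \eqref{mcf} when $n\ge3$.

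For the isotropic flow with the scaling \eqref{mcf}, the effective speed is in general discontinuous in the normal direction \cite{CB,CNV}; see also Morfe \cite{M}. When the curvature has a coefficient $\e$, homogenization holds under a coercivity condition on the force \cite{LS} and can fail for $n\ge3$ \cite{CM}.

Several ideas below are borrowed. The discounted cell problem comes from \cite{LPV} and the perturbed test function method from \cite{E}. Perturbation by a resolvent problem, flattening and slicing are taken, in their qualitative form, from \cite{GGP,GP1,GP3}. Testing with pairs in the graph of an operator is familiar from the abstract theory of viscosity solutions; see \cite{FK}.

\medskip
Section~\ref{sec:solutions} recalls what we need about \eqref{pde} and formulates the cell problem. Its comparison principle is proved in Section~\ref{sec:comparison}, and $\bar g$ is constructed in Section~\ref{sec:effective}. Section~\ref{sec:stability} contains the stability theorem, from which Theorem~\ref{th:main} is deduced in Section~\ref{sec:convergence}. Examples are worked out in Section~\ref{sec:examples}. Appendix~\ref{sec:resolvent} treats the resolvent problem.

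\section{Viscosity solutions}\label{sec:solutions}

\subsection{Smooth approximation}
We call $(g,f)$ \emph{admissible} if it satisfies the assumptions of Theorem~\ref{th:main}, or if $f=0$ and $g$ is continuous, nondecreasing in $s$, and $|g(\nu,s)|\le C(1+|s|)$. The second case will cover \eqref{epde}.

Fix anisotropies $\sigma_m\in C^\infty(\Rn\setminus\{0\})$ with $\sigma_m^2$ uniformly convex and $\sigma_m\to\sigma$ locally uniformly. Let $u^\e_m$ be the usual viscosity solution \cite{G} of \eqref{pde} with $\sigma_m$ in place of $\sigma$ and with initial data $u_0$. It takes values in $[\min u_0,\max u_0]$.

\begin{lemma}\label{le:barrier}
For admissible $(g,f)$ there is $c_0>0$, independent of $\e$ and $m$, such that $u=u^\e_m$ satisfies
\[
\inf_{B_r(x)}u(\cdot,t)\le u(x,t+s)\le\sup_{B_r(x)}u(\cdot,t)\qquad\text{for }0<r\le1,\ 0\le s\le c_0r^2 .
\]
\end{lemma}

\begin{proof}
Let $\W_m$ be the Wulff shape of $\sigma_m$. The set $x+R\W_m$ and the complement of $x-R\W_m$ have curvatures $-(n-1)/R$ and $(n-1)/R$. For bounded $R$, the speed that the equation assigns to them is at most $C/R$. Hence they are barriers when $R(s)^2=R(0)^2-2Cs$. Take $R(0)$ to be a small multiple of $r$ and use the comparison principle.
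\end{proof}

It follows that $|u(x,t)-u_0(x)|\le C\sqrt t$ for small $t$, and that on bounded time intervals $u$ equals the constant $u_0(\infty)$ outside a ball independent of $\e$ and $m$. The only result on crystalline flows that we use is the following.

\begin{theorem}[Giga--Po\v{z}\'ar]\label{th:GP}
Let $(g,f)$ be admissible and let $u_0$ be Lipschitz and constant outside a ball. Then \eqref{pde} has a unique viscosity solution $u^\e$ with initial data $u_0$ that is constant outside a compact set on bounded time intervals, and $u^\e_m\to u^\e$ locally uniformly as $m\to\infty$.
\end{theorem}

In the first admissible case this is \cite[Theorem~5.3]{GP3} together with its proof. In the second case it follows from the comparison, stability and existence theorems \cite[Theorems~1.4--1.6]{GP2} and Lemma~\ref{le:barrier}. In particular, Lemma~\ref{le:barrier} and its consequences hold for $u^\e$.

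\subsection{Normal cones}
In the relative interior of each proper face of $\W$ we fix a point. For $p\ne0$ let $z_0$ be the point chosen in the face $\partial\sigma(p)$, and set
\[
N=N_p:=\{q:\sigma(q)=z_0\cdot q\}=\{q:\partial\sigma(q)\supset\partial\sigma(p)\}.
\]
Let $Z$ be the linear span of $\partial\sigma(p)-z_0$. We write $x=x'+x''$ with $x'\in Z$ and $x''\in Z^\perp$. The convex cone $N$ spans $Z^\perp$ and contains $p$ in its relative interior. Its relative boundary is denoted by $\partial N$. The polar cone $N^\circ:=\{e:e\cdot q\le0\text{ for all }q\in N\}$ is generated by $\W-z_0$, and it contains $Z$.

\begin{lemma}\label{le:cones}
There is $c_\sigma\in(0,1)$, depending only on $\sigma$, such that:
\begin{enumerate}
\item $z_0+e\in\W$ if $e\in N^\circ$ and $|e|\le c_\sigma$;
\item $z_0\cdot q\ge c_\sigma|z_0||q|$ for $q\in N$;
\item if $q\in N$ and $|e|<c_\sigma\dist(q,\partial N)$, then $\partial\sigma(q+e)$ is the set of maximizers of $z\mapsto z\cdot e$ on $\partial\sigma(p)$.
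\end{enumerate}
\end{lemma}

\begin{proof}
There are only finitely many faces. A polytope coincides locally with its tangent cone, which is (a). Part (b) holds since $z_0\cdot q=\sigma(q)$. If $b$ is a vertex of $\W$ outside $\partial\sigma(p)$, the linear function $q\mapsto(z_0-b)\cdot q$ is nonnegative and not identically zero on $N$. It is therefore at least a constant times $\dist(q,\partial N)$, so $b$ does not maximize $z\cdot(q+e)$. Since $z\cdot q$ is constant on $\partial\sigma(p)$, (c) follows.
\end{proof}

\subsection{The cell problem}
For $p\ne0$ define the closed convex set
\[
\CC_p:=\{v\in L^2(\Tn):v(\cdot+e)+p\cdot e\le v\ \text{ a.e. for every }e\in N_p^\circ\}.
\]
Equivalently, $e\cdot(p+Dv)\le0$ in distributions for $e\in N_p^\circ$. For Lipschitz $v$,
\begin{equation}\label{Cp}
v\in\CC_p\iff p+\nabla v\in N_p\text{ a.e.}\iff\int_\Tn\sigma(p+\nabla v)\le\sigma(p),
\end{equation}
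because $\sigma(q)\ge z_0\cdot q$ with equality exactly on $N_p$. Let $\Pi_p$ be the $L^2$-projection onto $\CC_p$.

\begin{lemma}\label{le:proj}
\begin{enumerate}
\item $\Pi_p$ preserves the mean, is nonexpansive in $L^\infty$, and does not increase Lipschitz constants.
\item $\osc v\le C|p|$ for continuous $v\in\CC_p$, with $C=C(\sigma)$.
\item If $p_j\to p\neq0$ and $F$ is Lipschitz, then $\Pi_{p_j}F\to\Pi_pF$ uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) $\CC_p$ is invariant under translations and addition of constants. So $\Pi_p$ commutes with these operations and preserves the mean. Also, $\CC_p$ is closed under $\max$ and $\min$. If $F_1\le F_2$ and $v_i=\Pi_pF_i$, we test the variational inequalities for $v_1$ and $v_2$ with $\min(v_1,v_2)$ and $\max(v_1,v_2)$. Adding them gives $(v_1-v_2)_+=0$. Hence $\Pi_p$ preserves order, and (a) follows.

(b) $N_p^\circ$ contains a translate of $[0,1]^n$. Thus any two points of $\Tn$ differ by some $e\in N_p^\circ$ with $|e|\le C$.

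(c) By (a), a subsequence of $\Pi_{p_j}F$ converges uniformly, and by \eqref{Cp} its limit $w$ lies in $\CC_p$. Let $v=\Pi_pF$ and $0<\tau<1$, and write
\[
p_j+(1-\tau)\nabla v=(1-\tau)(p+\nabla v)+\tau\big(p+(p_j-p)/\tau\big).
\]
For large $j$, Lemma~\ref{le:cones}(c) shows that $N_p\subset N_{p_j}$ and $p+(p_j-p)/\tau\in N_{p_j}$. Therefore $(1-\tau)v\in\CC_{p_j}$, and $\|w-F\|_2\le\|(1-\tau)v-F\|_2$. Letting $\tau\to0$ gives $w=v$.
\end{proof}

We say that $(\psi,h)\in\Lip(\Tn)^2$ is a \emph{test pair} at $p$ if $\psi=\Pi_p(\psi-h)$, that is,
\begin{equation}\label{pair}
\psi\in\CC_p\qquad\text{and}\qquad\int_\Tn h\,(v-\psi)\ge0\quad\text{for all }v\in\CC_p .
\end{equation}
The function $h$ is a possible value of $\Lambda_p[\psi]$, and so is any positive multiple of $h$. If $p_j\to p$, Lemma~\ref{le:proj} shows that
\begin{equation}\label{pairs-converge}
\psi_j:=\Pi_{p_j}(\psi-h),\qquad h_j:=h+\psi_j-\psi
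\end{equation}
are test pairs at $p_j$ that converge uniformly to $(\psi,h)$, with bounded Lipschitz constants. By a \emph{paraboloid} we mean a function $k(\xi)=A|\xi|^2+b\cdot\xi+b_0$ with $A>0$.

\begin{definition}\label{def:cell}
An upper semicontinuous $v:\Tn\to[-\infty,\infty)$, $v\not\equiv-\infty$, is a \emph{subsolution} of \eqref{cell} if for every test pair $(\psi,h)$ at $p$ and every paraboloid $k$, the function $v(x)-\psi(y)-k(x-y)$ has at least one maximum point $(x,y)\in\Rn\times\Rn$ at which
\begin{equation}\label{sub}
G\big(q,\ c+f(x)-h(y)\big)\le\lambda,\qquad q:=p+\nabla k(x-y).
\end{equation}
For $\delta\ge0$, it is a \emph{$\delta$-subsolution} if at some maximum point either \eqref{sub} holds or $|q|\le\delta$.

\emph{Supersolutions} and \emph{$\delta$-supersolutions} are lower semicontinuous functions with values in $(-\infty,\infty]$, not identically $\infty$. They are defined using minimum points of $v(x)-\psi(y)+k(x-y)$, the vector $q:=p-\nabla k(x-y)$, and the opposite inequality.
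\end{definition}

The parameter $\delta$ is needed because a level set equation gives no information on the curvature where the gradient vanishes.

\section{Comparison principle}\label{sec:comparison}

In this section and the next, $g$ and $f$ are as in Theorem~\ref{th:main}.

\begin{theorem}\label{th:comparison}
Let $p\ne0$, $c\in\R$ and $0<\delta<c_\sigma|p|/2$. Let $u$ be a $\delta$-subsolution of \eqref{cell} with $\lambda=\lambda_1$ and $v$ a $\delta$-supersolution with $\lambda=\lambda_2$. If one of them is continuous and belongs to $\CC_p$, then
\[
\lambda_2\le\lambda_1+C\delta,\qquad C=C(\sigma,g,f).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: choice of a slope.} Set $U(x)=u(x)+p\cdot x$, $V(x)=v(x)+p\cdot x$ and
\[
\ell(\xi):=\max_x\,[U(x+\xi)-V(x)].
\]
The function $\ell(\xi)-p\cdot\xi$ is continuous and periodic, and $\ell(\xi+e)\le\ell(\xi)$ for $e\in N^\circ$. Let $\hat z=z_0/|z_0|$, and let $P$ be the projection onto the ray $\{-s\hat z:s\ge0\}$. Since $p\cdot\hat z>2\delta$, for every $A>0$ the function
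\[
\ell(\xi)-2\delta\,\hat z\cdot\xi-A|\xi-P\xi|^2
\]
attains its maximum $M_A\ge\ell(0)$ at a point $\xi_0$. As $M_A$ is nonincreasing in $A$, we have $A|\xi_0-P\xi_0|^2\le2(M_{A/2}-M_A)\to0$ as $A\to\infty$. With $q:=2\delta\hat z+2A(\xi_0-P\xi_0)$, the inequality $|\xi-P\xi|\le|\xi-P\xi_0|$ gives
\begin{equation}\label{touch}
\ell(\xi_0+e)\le\ell(\xi_0)+q\cdot e+A|e|^2\qquad\text{for all }e\in\Rn .
\end{equation}
Taking small $e\in-N^\circ$, we see that $q\in N$.

If $\hat z\cdot\xi_0\le0$, then $\hat z\cdot q=2\delta$, and so $|q|\le2\delta/c_\sigma$ by Lemma~\ref{le:cones}(b). Otherwise $P\xi_0=0$, $\hat z\cdot q\ge2\delta$, and $|q||\xi_0|\le2\delta|\xi_0|+2A|\xi_0|^2$ is small for large $A$. We can thus fix $A$ so that
\begin{equation}\label{q}
|q|\ge2\delta,\qquad |q|\,\|f(\cdot+\xi_0)-f\|_\infty\le C\delta .
\end{equation}

\emph{Step 2: a test pair.} Let $U_0=U(\cdot+\xi_0)-\ell(\xi_0)$ and $Q(e)=q\cdot e+2A|e|^2$. By \eqref{touch},
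\[
\sup_x\,[U_0(x)-Q(x-y)]\le\inf_x\,[V(x)+Q(y-x)]\qquad\text{for all }y.
\]
Let $\Psi(y)$ be the side of this inequality that is built from the continuous function in $\CC_p$. Then $\psi(y):=\Psi(y)-p\cdot y$ is Lipschitz and belongs to $\CC_p$. There is a point $y_0$ with $U_0(y_0)=V(y_0)$, and $\Psi(y_0)$ equals this common value. For $\alpha>0$ set
\[
\psi_\alpha:=\Pi_p(\psi-\alpha f),\qquad s:=(\psi-\psi_\alpha)/\alpha,\qquad\Psi_\alpha(y):=\psi_\alpha(y)+p\cdot y.
\]
Then $(\psi_\alpha,f-s)$ is a test pair, and $|s|\le\|f\|_\infty$ by Lemma~\ref{le:proj}(a).

\emph{Step 3: conclusion.} We have
\[
U_0(x)-\Psi_\alpha(y)-Q(x-y)-|x-y|^2\le\alpha s(y)-|x-y|^2,
\]
with equality at $(y_0,y_0)$. Hence every maximum point $(x_1,y_1)$ of the left-hand side satisfies $s(y_1)\ge s(y_0)$ and $|x_1-y_1|^2\le2\alpha\|f\|_\infty$. The corresponding slope in Definition~\ref{def:cell} tends to $q$ as $\alpha\to0$, so its length exceeds $\delta$. By the monotonicity and continuity of $G$,
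\[
G\big(q,\ c+s(y_0)+f(y_1+\xi_0)-f(y_1)\big)\le\lambda_1+o(1).
\]
In the same way, minimizing $V(x)-\Psi_\alpha(y)+Q(y-x)+|x-y|^2$ gives
\[
G\big(q,\ c+s(y_0)\big)\ge\lambda_2-o(1).
\]
The Lipschitz constant of $G(q,\cdot)$ is at most $C|q|$, so the claim follows from \eqref{q}.
\end{proof}

\section{Effective velocity}\label{sec:effective}

We first solve a discounted cell problem for
\[
G_\delta(q,s):=G(q,s)+(\delta-|q|)_+\,s,\qquad0<\delta<1 .
\]
By \eqref{coercive}, $G_\delta(q,s)\to\pm\infty$ as $s\to\pm\infty$, uniformly for bounded $q$.

\begin{proposition}\label{pr:corrector}
For $p\ne0$ and $c\in\R$ there is a continuous $v_\delta\in\CC_p$ which is a subsolution and a supersolution in the sense of Definition~\ref{def:cell}, with $G_\delta$ in place of $G$ and $-\delta v_\delta(x)$ in place of $\lambda$. It satisfies
\begin{equation}\label{vbound}
G_\delta(p,c+\min f)\le-\delta v_\delta\le G_\delta(p,c+\max f).
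\end{equation}
For fixed $\delta$ and bounded $p$, these functions are equicontinuous.
\end{proposition}

\begin{proof}
Let $\rho_r$ be a standard mollifier of radius $r$ and set $E^j(q):=j(\rho_{1/j^2}*\sigma)(q)+|q|^2/(2j)$. On bounded sets $|E^j-j\sigma|\le C/j$. Consider
\[
\delta v+H(x,\nabla v,\nabla^2v)=0\quad\text{on }\Tn,
\]
where $H(x,b,X):=G_\delta\big(p+b,\ c+f(x)-\tr(\nabla^2E^j(p+b)X)\big)$. For $X\le Y$,
\[
H(y,b,Y)-H(x,b,X)\le L(|b|+|p|+1)|x-y|
\]
with $L\ge1$ depending only on $g$ and $f$. The comparison principle and Perron's method \cite{CIL} thus give a continuous viscosity solution $v^j$. Comparison with constants shows that it satisfies \eqref{vbound}.

Let $\beta=\delta/(2L)$. At a positive maximum of $v^j(x)-v^j(y)-M|x-y|^\beta$, the distance $r=|x-y|$ lies in $(0,\sqrt n]$, and the Crandall--Ishii lemma gives
\[
\delta Mr^\beta\le L\beta Mr^\beta+L(|p|+1)r.
\]
This is impossible for a large $M$ independent of $j$. So the $v^j$ are uniformly H\"older continuous, and a subsequence converges uniformly to a function $v=v_\delta$.

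Let $(\psi,h)$ be a test pair. By Lemma~\ref{le:resolvent}, the minimizer $\psi^j$ of
\[
\int_\Tn E^j(p+\nabla w)+\tfrac12(w-\psi+h)^2
\]
is of class $C^2$, with Lipschitz constant and mean bounded independently of $j$. We compare it with $w=\psi$, and use that $\int\sigma(p+\nabla w)\ge\sigma(p)$ for all $w$, with equality for $\psi$. This gives
\[
\int\sigma(p+\nabla\psi^j)\to\sigma(p),\qquad\limsup_j\|\psi^j-\psi+h\|_2\le\|h\|_2 .
\]
By \eqref{Cp}, $\psi^j\to\Pi_p(\psi-h)=\psi$ uniformly. Hence $\divo\nabla E^j(p+\nabla\psi^j)=\psi^j-\psi+h\to h$ uniformly. At a maximum point $(x,y)$ of $v^j(x)-\psi^j(y)-k(x-y)$, the function $v^j-\psi^j(\cdot-x+y)$ has a maximum at $x$, and $\nabla\psi^j(y)=\nabla k(x-y)$. Passing to the limit in the viscosity inequality shows that $v$ is a subsolution. It is a supersolution for the same reason.

It remains to show that $v\in\CC_p$. Let $v^A(y):=\max_x[v(x)-A|x-y|^2]$ and $\psi:=\Pi_pv^A$. If $v^A\ne\psi$, then $\max(v^A-\psi)>0$, since the means agree. We test $v$ with the pair $(\psi,M(\psi-v^A))$ and $k=A|\xi|^2$. At all maximum points, $q$ is bounded independently of $M$ and $-h(y)=M\max(v^A-\psi)$. For large $M$ this contradicts the subsolution inequality. Hence $v^A\in\CC_p$, and we let $A\to\infty$.
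\end{proof}

\begin{theorem}\label{th:effective}
For $p\neq0$ and $c\in\R$, the functions $-\delta v_\delta$ converge uniformly, as $\delta\to0$, to a constant $\bar G(p,c)$. For all sufficiently small $\delta\ge0$, and with $C$ depending only on $\sigma,g,f$ and a bound for $|p|$:
\begin{enumerate}
\item if \eqref{cell} has a $\delta$-subsolution, then $\bar G(p,c)\le\lambda+C\delta$;
\item if \eqref{cell} has a $\delta$-supersolution, then $\bar G(p,c)\ge\lambda-C\delta$.
\end{enumerate}
The function $\bar G$ is continuous, positively one-homogeneous in $p$ and nondecreasing in $c$. Its restriction $\bar g$ to $\mathcal S^{n-1}\times\R$ satisfies \eqref{bounds}.
\end{theorem}

\begin{proof}
Let $\lambda_\delta=\lambda_\delta(p,c)$ be the mean of $-\delta v_\delta$. By Lemma~\ref{le:proj}(b), $|\delta v_\delta+\lambda_\delta|\le C\delta$. Since $G_\delta=G$ for $|q|\ge\delta$, the function $v_\delta$ is a $\delta$-subsolution of \eqref{cell} with $\lambda=\lambda_\delta+C\delta$ and a $\delta$-supersolution with $\lambda=\lambda_\delta-C\delta$. Theorem~\ref{th:comparison} gives $|\lambda_\delta-\lambda_{\delta'}|\le C\delta$ for $\delta'<\delta$. So the limit exists, and $|\lambda_\delta-\bar G|\le C\delta$ locally uniformly in $(p,c)$. Comparison with $v_\delta$ proves (a) and (b) for $\delta>0$, and hence for $\delta=0$.

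A $\delta$-subsolution remains one when $c$ is decreased. Multiplied by $t>0$, it becomes a $t\delta$-subsolution with $tp$ and $t\lambda$ in place of $p$ and $\lambda$. Together with (a), these facts give monotonicity and homogeneity. The bounds \eqref{bounds} follow from \eqref{vbound}.

Finally, let $(p_j,c_j)\to(p,c)$ and fix a small $\delta$. Along a subsequence, the corresponding functions $v_\delta$ converge uniformly and $\lambda_\delta(p_j,c_j)\to\lambda_*$. By \eqref{pairs-converge}, the limit is a $\delta$-subsolution and a $\delta$-supersolution at $(p,c)$, with $\lambda=\lambda_*\pm C\delta$. Thus $|\lambda_*-\bar G(p,c)|\le C\delta$. It follows that $\limsup_j|\bar G(p_j,c_j)-\bar G(p,c)|\le C\delta$, and we let $\delta\to0$.
\end{proof}

\section{Stability}\label{sec:stability}

We now relate \eqref{pde} to the cell problem. In this section $(g,f)$ is admissible, and $\bar G$ means $G$ if $f=0$. We let $\e\to0$ along a sequence.

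Fix one of the cones $N$ and $\gamma\in(0,1)$. Suppose that for each $\e$ we are given $d=d_\e$ and $p_\e\in N$ with
\begin{equation}\label{slopes}
\e^{1/(n+2)}\le d\le\e^\gamma,\qquad\dist(p_\e,\partial N)\ge d,\qquad p_\e\to p\ne0 .
\end{equation}
The limit $p$ may lie on $\partial N$. Suppose also that $\Phi=\Phi_\e$ is Lipschitz on $\Rn$ and has a Cahn--Hoffman vector field $z=z_\e$ with Lipschitz divergence, such that
\begin{equation}\label{macro}
|\nabla\Phi-p_\e|\le d^{n+2},\qquad z\in\partial\sigma(\nabla\Phi)\ \text{ a.e.},\qquad\e\Lip(\divo z)\to0 .
\end{equation}

\begin{theorem}\label{th:stability}
Assume \eqref{slopes} and \eqref{macro}. Let $K_\e\subset\Rn\times(0,\infty)$ be nonempty and compact, $\vartheta_\e\in C^\infty(\R)$, and $\lambda,c\in\R$. Suppose that whenever $(x_\e,t_\e)\in K_\e$ maximizes $u^\e-\Phi-\vartheta_\e$ over $K_\e$ up to an error $O(\e)$ along a subsequence, these points are eventually interior to $K_\e$ and
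\[
\vartheta_\e'(t_\e)\to\lambda,\qquad-\divo z(x_\e)\ge c-o(1).
\]
Then $\lambda+\bar G(p,c)\le0$. If the hypothesis holds with minimization in place of maximization and with $-\divo z(x_\e)\le c+o(1)$, then $\lambda+\bar G(p,c)\ge0$.
\end{theorem}

\subsection{Approximate Cahn--Hoffman vector fields}
Choose smooth, convex, nondecreasing functions $\Theta_m$ that are constant near $0$ and satisfy $\Theta_m(s)=s$ for $s\ge1/m$. Set
\[
E_m(q):=\Theta_m(\sigma_m(q))+\frac{|q|^2}{2m}.
\]
Then $E_m\to\sigma$ locally uniformly, and Lemma~\ref{le:resolvent} applies to $E_m$.

\begin{proposition}\label{pr:defect}
Let $\phi:\Rn\to\R$ and $z^*:\Rn\to\W$ depend on $\e$, and let $\phi$ and $\e\divo z^*$ be $L$-Lipschitz with $L$ fixed. Suppose that the defect
\[
D:=\sigma(\nabla\phi)-z^*\cdot\nabla\phi\ge0
\]
has average at most $C\e^{1+\gamma}$ on every translate of $[0,\e]^n$. Let $m=m(\e)$ be so large that $|E_m-\sigma|\le\e^2$ on $B_{2L+1}(0)$, and let $w\in C^2(\Rn)$ be the solution of
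\[
w-\e\divo\nabla E_m(\nabla w)=\phi-\e\divo z^*
\]
given by Lemma~\ref{le:resolvent}. Then $\|w-\phi\|_\infty=o(\e)$, and consequently
\[
\|\divo\nabla E_m(\nabla w)-\divo z^*\|_\infty\to0 .
\]
\end{proposition}

\begin{proof}
Set $\theta(y):=(w-\phi)(\e y)/\e$ and $Y(y):=(\nabla E_m(\nabla w)-z^*)(\e y)$. Then $\theta$ is $3L$-Lipschitz, $|Y|\le C$, and $\e\theta=\divo Y$. By \eqref{interp}, $\theta$ is bounded for each $\e$. The convexity of $E_m$ and the inequality $z^*\cdot\nabla w\le\sigma(\nabla w)$ give
\[
Y\cdot\nabla\theta\ge-D(\e y)-2\e^2 .
\]
Fix $y_0\in\Rn$ and let
\[
\omega(y):=\exp\big(M\theta(y)-\e^2|y-y_0|\big),\qquad M:=\e^{-\gamma/(n+2)}.
\]
On a cube of side $1/M$, the weight $\omega$ varies by a bounded factor, and $D(\e\,\cdot)$ has average at most $CM^n\e^{1+\gamma}$. Therefore
\begin{equation}\label{weighted}
\int\theta\omega=-\frac1\e\int Y\cdot\nabla\omega\le C\big(M^{n+1}\e^\gamma+M\e+\e\big)\int\omega=o(1)\int\omega,
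\end{equation}
uniformly in $y_0$.

Fix $\tau>0$ and suppose that $\theta(y_0)\ge4\tau$. For small $\e$, \eqref{weighted} gives $\int(\theta-\tau)_+\omega\le\int(\tau-\theta)_+\omega$. Since $\theta\ge3\tau$ on the ball of radius $\tau/(3L)$ about $y_0$, the left-hand side is at least $c_\tau e^{3M\tau}$ with $c_\tau>0$. The right-hand side is at most $Ce^{M\tau}\e^{-2n}$. This is impossible for small $\e$. Hence $\sup\theta\le o(1)$, and the same argument applies to $-\theta$ and $-Y$.
\end{proof}

\subsection{Vector fields for test pairs}
The next lemma represents the multiplier $h$, approximately, as a divergence. It is important that the vector field grows only polynomially in $1/d$.

\begin{lemma}\label{le:fields}
Assume \eqref{slopes}, and let $(\psi,h)$ be a test pair at $p$. There are smooth $\psi_\e:\Tn\to\R$ and $\zeta_\e:\Tn\to N^\circ$ such that $\psi_\e\to\psi$ and $\divo\zeta_\e\to h$ uniformly, with bounded Lipschitz constants, and
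\begin{gather}
p_\e+\nabla\psi_\e\in N,\qquad\dist(p_\e+\nabla\psi_\e,\partial N)\ge d^2,\label{inside}\\
|\zeta_\e|\le Cd^{-n-1},\qquad-\int_\Tn\zeta_\e\cdot(p_\e+\nabla\psi_\e)\le Cd.\label{zeta}
\end{gather}
\end{lemma}

\begin{proof}
Let $(\tilde\psi,\tilde h)$ be the test pair at $p_\e$ given by \eqref{pairs-converge}, and put $\psi_\e:=(1-d)\rho_d*\tilde\psi$. Then $p_\e+\nabla\psi_\e\in dp_\e+N$, which gives \eqref{inside}.

We claim that $(\tilde h,\int\tilde h\tilde\psi)$ lies in the closure, in $L^2(\Tn)\times\R$, of the convex cone
\[
\Big\{(\divo\zeta,b):\ \zeta\in C^\infty(\Tn;N^\circ),\ b\le\int p_\e\cdot\zeta\Big\}.
\]
Otherwise there is $(v,t)\in L^2\times\R$ such that $\int v\divo\zeta\ge tb$ on the cone, while $\int v\tilde h<t\int\tilde h\tilde\psi$. The first condition implies that $t\ge0$ and $e\cdot(tp_\e+Dv)\le0$ for $e\in N^\circ$. Hence $(v+\tilde\psi)/(1+t)\in\CC_{p_\e}$, and the second condition contradicts \eqref{pair}. We can therefore choose $\zeta\in C^\infty(\Tn;N^\circ)$ with
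\begin{equation}\label{farkas}
\|\divo\zeta-\tilde h\|_2\le d^{n+2},\qquad-\int p_\e\cdot\zeta\le d-\int\tilde h\tilde\psi .
\end{equation}

Let $\M$ denote the average over translations by the closure of $Z=N^\perp$ in $\Tn$. It is the orthogonal projection onto the $Z$-invariant functions, and $\M\tilde\psi=\tilde\psi$ because $Z\subset N^\circ$ and $p_\e\perp Z$. The field $\eta:=(\M\zeta)''$ takes values in $N^\circ\cap Z^\perp$, and $\divo\eta=\M\divo\zeta$. Where $\eta\neq0$ we have $p_\e+d\eta/|\eta|\in N$, so that $d|\eta|\le-p_\e\cdot\eta$. By \eqref{farkas}, $\|\eta\|_1\le C/d$, and therefore $|\rho_d*\eta|\le Cd^{-n-1}$. Also by \eqref{farkas}, $\divo(\rho_d*\eta)$ differs from $\rho_d*\M\tilde h$ by $O(d)$ in $C^1$. Integrating by parts,
\[
-\int(\rho_d*\eta)\cdot(p_\e+\nabla\psi_\e)=-\int p_\e\cdot\zeta+\int(\M\tilde h)\tilde\psi+O(d)\le Cd .
\]

The function $h-\M h$ has only Fourier modes $l\in\Z^n$ with $l'\ne0$. Each of its Fej\'er means is thus the divergence of a smooth periodic field with values in $Z$. These means converge uniformly and have bounded Lipschitz constants. Let $\eta_\e$ be such a field, where the order of the mean tends to infinity so slowly that $|\eta_\e|\le C/d$. Since $Z\subset N^\circ$ and $Z\perp N$, the field $\zeta_\e:=\rho_d*\eta+\eta_\e$ has the required properties.
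\end{proof}

\subsection{Proof of Theorem~\ref{th:stability}}
We treat maxima; minima are handled in the same way. On $K_\e$ let
\[
\hat u_\e:=\frac1\e\Big(u^\e-\Phi-\vartheta_\e-\max_{K_\e}(u^\e-\Phi-\vartheta_\e)\Big).
\]
For $X\in\Tn$, let $\hat u(X)$ be the largest limit of $\hat u_\e(x_\e,t_\e)$ along subsequences with $(x_\e,t_\e)\in K_\e$ and $x_\e/\e\to X$ in $\Tn$. If there is no such subsequence, set $\hat u(X)=-\infty$. Then $\hat u$ is upper semicontinuous and $\max\hat u=0$.

We shall show that $\hat u$ is a $0$-subsolution of \eqref{cell} with right-hand side $-\lambda$. Under the assumptions of Theorem~\ref{th:main}, the conclusion then follows from Theorem~\ref{th:effective}(a). If $f=0$, it follows by taking $\psi=h=0$ and $k=|\xi|^2$.

Fix a test pair $(\psi,h)$ at $p$ and a paraboloid $k$. With $\psi_\e$ and $\zeta_\e$ from Lemma~\ref{le:fields}, and the point $z_0$ associated with $N$, define
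\[
\phi(x):=\Phi(x)+\e\psi_\e(x/\e),\qquad z^*(x):=(1-\tau)z(x)+\tau z_0+\e\zeta_\e(x/\e).
\]
Here $\tau:=C\e d^{-n-1}\to0$, with $C$ so large that $z_0+\e\zeta_\e/\tau\in\W$; see Lemma~\ref{le:cones}(a). Thus $z^*\in\W$. Let $e=\nabla\Phi-p_\e$. By \eqref{macro}, \eqref{inside} and Lemma~\ref{le:cones}(c), for small $\e$ we have
\[
\partial\sigma(\nabla\phi)=\partial\sigma(\nabla\Phi)\subset\partial\sigma(p_\e).
\]
In particular $\sigma(\nabla\phi)=z\cdot\nabla\phi$ and $z-z_0\in Z$. The defect is therefore
\[
D=\tau(z-z_0)\cdot e-\e\zeta_\e\cdot e-\e\zeta_\e\cdot(p_\e+\nabla\psi_\e).
\]
By \eqref{macro} and \eqref{zeta}, its average over any translate of $[0,\e]^n$ is at most $C\e d\le C\e^{1+\gamma}$. Moreover, $\phi$ and $\e\divo z^*$ have bounded Lipschitz constants. We apply Proposition~\ref{pr:defect}, with $m\ge\e^{-2}$ so large that also $|u^\e_m-u^\e|\le\e^2$ on $K_\e$, and obtain $w$.

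Let $(x_\e,t_\e,y_\e)$ maximize
\[
u^\e_m(x,t)-\vartheta_\e(t)-w(y)-p_\e\cdot(x-y)-\e k(\xi),\qquad\xi:=\frac{x-y}\e,
\]
over $K_\e\times\Rn$. After division by $\e$, and up to an additive constant, this function equals
\[
\hat u_\e(x,t)-\psi(y/\e)-k(\xi)+o(1)(1+|\xi|).
\]
Choose a maximum point of $\hat u(X)-\psi(Y)-k(X-Y)$, and pass to a subsequence that realizes the value of $\hat u$ there. Then $\xi_\e:=(x_\e-y_\e)/\e$ and $\hat u_\e(x_\e,t_\e)$ are bounded. Along a further subsequence, $(x_\e/\e,y_\e/\e)$ converges, modulo simultaneous integer translations, to a maximum point $(X,Y)$ of the same limit function. By hypothesis, $(x_\e,t_\e)$ is interior to $K_\e$ and $\vartheta'_\e(t_\e)\to\lambda$. Using the last condition in \eqref{macro}, we also get
\[
\divo z^*(y_\e)=(1-\tau)\divo z(y_\e)+(\divo\zeta_\e)(y_\e/\e)\le-c+h(Y)+o(1).
\]

Maximality in $y$ gives $q_\e:=\nabla w(y_\e)=p_\e+\nabla k(\xi_\e)$ and $\nabla^2w(y_\e)\ge-C\e^{-1}I$. Suppose that $q:=\lim q_\e\ne0$, since otherwise there is nothing to prove. Then $\nabla^2E_m(q_\e)=\nabla^2\sigma_m(q_\e)+I/m$, and so
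\[
\tr\big(\nabla^2\sigma_m(q_\e)\nabla^2w(y_\e)\big)\le\divo\nabla E_m(\nabla w)(y_\e)+\frac C{m\e}\le-c+h(Y)+o(1).
\]
The function $u^\e_m-\vartheta_\e-w(\cdot-x_\e+y_\e)$ has a local maximum at $(x_\e,t_\e)$. The viscosity inequality for $u^\e_m$ yields, in the limit,
\[
\lambda+G\big(q,\ c+f(X)-h(Y)\big)\le0 .
\]
This is \eqref{sub} with right-hand side $-\lambda$. \qed

\section{Proof of convergence}\label{sec:convergence}

\subsection{Flattening}
Let $\ell:\Rn\to\R$ be bounded and continuous. We call $(\xi,q)$ an \emph{$A$-contact} of $\ell$ if
\[
\ell(\xi+e)\le\ell(\xi)+q\cdot e+A|e|^2\qquad\text{for all }e\in\Rn .
\]
Near a contact, either the slope can be moved away from a given subspace $Z^\perp$, or $\ell$ lies below a function that is almost flat in the directions of $Z$.

\begin{lemma}\label{le:flat}
Let $Z\subset\Rn$ be a subspace, and let $(\xi,q)$ be an $A$-contact with $|q'|\le d\le Ar$, where $d,r>0$. Then at least one of the following holds:
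\begin{enumerate}
\item there is a $3A$-contact $(\xi_1,q_1)$ with $|q_1'|\ge d$, $|\xi_1-\xi|\le8r$, $|q_1-q|\le49Ar$ and $\ell(\xi_1)\ge\ell(\xi)-8|q|r$;
\item $\ell(\xi+e)\le\ell(\xi)+q''\cdot e+2A|e''|^2+2dr$ whenever $|e'|\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\Theta$ by $\Theta(0)=0$ and $\frac{d\Theta}{dt}=\min(2At,d)+4A(t-r)_+$, and set
\[
k(e):=q''\cdot e+2A|e''|^2+\Theta(|e'|).
\]
The gradient of $k$ is $6A$-Lipschitz, and
\[
\ell(\xi+e)-\ell(\xi)-k(e)\le d|e'|+A|e'|^2-A|e''|^2-\Theta(|e'|).
\]
The right-hand side is negative for $|e|>8r$. So the left-hand side has a nonnegative maximum at some $e_1$ with $|e_1|\le8r$. If $|e_1'|\ge d/(2A)$, then (a) holds with $\xi_1=\xi+e_1$ and $q_1=\nabla k(e_1)$. Otherwise $\Theta(|e_1'|)=A|e_1'|^2$, and the maximum is at most $d|e_1'|\le dr$. Since $\Theta\le dr$ on $[0,r]$, we obtain (b).
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
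Let $\bar g$ be given by Theorem~\ref{th:effective}. The pair $(\bar g,0)$ is admissible. Hence Lemma~\ref{le:barrier} and Theorem~\ref{th:stability} apply both to $u^\e$ and to $\bar u$, with the same $\bar G$. Nothing else about the two equations is used below, so the roles of $u^\e$ and $\bar u$ can be exchanged. It is thus enough to derive a contradiction from
\[
\sup_{\Rn\times[0,T-1]}(u^\e-\bar u)\ge4\beta>0
\]
along a sequence $\e\to0$, where $T>1$. Constants below do not depend on $\e$.

\medskip\noindent\emph{Step 1: doubling of variables.} Set
\[
\ell(\xi):=\sup_{x\in\Rn,\ 0\le t<T,\ s\ge0}\Big[u^\e(x+\xi,t)-\bar u(x,s)-A(t-s)^2-\frac\beta{T-t}\Big].
\]
This function is bounded and continuous, $\ell\le\osc u_0$, and $\ell(0)\ge3\beta$. Call $\xi$ \emph{good} if $A|\xi|^2\le2\osc u_0$ and $\ell(\xi)\ge\beta$. For good $\xi$ the supremum is attained at a point $(x_0,t_0,s_0)$ in a fixed bounded set, with $T-t_0$ bounded away from zero and $A(t_0-s_0)^2\le\osc u_0$. If $\min(t_0,s_0)\le A^{-1/2}$, Lemma~\ref{le:barrier} gives $\ell(\xi)\le CA^{-1/4}$. We fix $A$ so large that this cannot happen for good $\xi$.

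For good $\xi$, set
\begin{align*}
\tilde u(x,t)&:=u^\e(x_0+\xi+x,t_0+t)-u^\e(x_0+\xi,t_0),\\
\tilde v(y,s)&:=\bar u(x_0+y,s_0+s)-\bar u(x_0,s_0).
\end{align*}
For $t,s$ in a fixed neighborhood of $0$ and all $x,y$, we have
\begin{equation}\label{double}
\tilde u(x,t)-\tilde v(y,s)\le\ell(\xi+x-y)-\ell(\xi)+\lambda_1t-\lambda_2s+C(t^2+s^2),
\end{equation}
where $\lambda_2:=2A(t_0-s_0)$ and $\lambda_1:=\lambda_2+\beta/(T-t_0)^2$ are bounded and
\begin{equation}\label{gap}
\lambda_1-\lambda_2\ge\beta/T^2 .
\end{equation}

Maximizing $\ell(\xi)-A|\xi|^2$ gives an $A$-contact $(\xi,q)$ with $A|\xi|^2\le\osc u_0$, $\ell(\xi)\ge3\beta$ and $q$ bounded. We shall modify it by at most $n+1$ applications of Lemma~\ref{le:flat} with small $r$. All the resulting points are good, and the slopes and the constants $3^jA$ stay bounded.

\medskip\noindent\emph{Step 2: a nonzero slope.} Let $r_0>0$ be small and independent of $\e$. If $|q|\le r_0^3$, apply Lemma~\ref{le:flat} with $Z=\Rn$, $r=r_0$ and $d=r_0^3$. In case (b), \eqref{double} gives
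\[
\tilde u(\cdot,-c_0r_0^2)\le-\lambda_1c_0r_0^2+Cr_0^4,\qquad\tilde v(\cdot,-c_0r_0^2)\ge-\lambda_2c_0r_0^2-Cr_0^4\qquad\text{on }B_{r_0}(0).
\]
Since $\tilde u(0,0)=\tilde v(0,0)=0$, Lemma~\ref{le:barrier} implies $\lambda_1\le Cr_0^2$ and $\lambda_2\ge-Cr_0^2$. For small $r_0$ this contradicts \eqref{gap}. Hence there is a contact with $|q|\ge r_0^3$.

\medskip\noindent\emph{Step 3: choice of a cone.} Let $\Sigma_0=\{0\}$, and for $1\le j\le n$ let $\Sigma_j$ be the union of the cones $N_p$ of dimension at most $j$. Define
\[
d_1:=\e^\gamma,\qquad r_j:=d_j^{\,n+3},\qquad d_{j+1}:=r_j^{\,2n+9}\qquad(1\le j\le n),
\]
where $\gamma=\gamma(n)$ is chosen so that $d_{n+1}=\e$. Suppose that we have a contact with
\begin{equation}\label{stage}
\dist(q,\Sigma_{j-1})\ge d_j .
\end{equation}
For $j=1$ this is provided by Step 2. If $\dist(q,\Sigma_j)\ge d_{j+1}$, we pass to $j+1$. Otherwise let $p$ be a point of $\Sigma_j$ nearest to $q$. Then $N=N_p$ has dimension $j$ and $\dist(p,\partial N)\ge d_j/2$. With $Z=N^\perp$ we have $p=q''$ and $|q'|<d_{j+1}$. Apply Lemma~\ref{le:flat} with $r=r_j$ and $d=d_{j+1}$.

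By Lemma~\ref{le:cones}(c), every $\tilde q$ with $|\tilde q-p|<c_\sigma d_j/2$ satisfies $\partial\sigma(\tilde q)\subset\partial\sigma(p)$. If it lies in $\Sigma_j$, these two faces have the same dimension, so they coincide and $\tilde q\in N\subset Z^\perp$. In case (a) we have $|q_1-p|\le Cr_j$ and $|q_1'|\ge d_{j+1}$, and hence \eqref{stage} holds for $q_1$ with $j+1$.

Since $\Sigma_n=\Rn$, the process stops in case (b) for some $j\le n$. Along a subsequence, $j$ and $N$ do not depend on $\e$, and $p=p_\e$, $\lambda_1$, $\lambda_2$ converge to limits $p_*\ne0$, $\lambda_1^*$, $\lambda_2^*$. Write
\[
r:=r_j,\qquad a:=r^{2n+8},\qquad\mu:=2d_{j+1}r=2r^2a,
\]
and note that $\e\le ra$. By (b) and \eqref{double}, there is a constant $A_1\ge1$ such that the functions on $Z$ defined by
\begin{align*}
U(x')&:=\max_{|x''|,|t|\le r}\big[\tilde u(x,t)-p\cdot x-\lambda_1t-A_1(|x''|^2+t^2)\big],\\
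V(x')&:=\min_{|x''|,|t|\le r}\big[\tilde v(x,t)-p\cdot x-\lambda_2t+A_1(|x''|^2+t^2)\big]
\end{align*}
satisfy
\begin{equation}\label{sep}
U(x')\le V(y')+\mu\quad\text{for }|x'-y'|\le r,\qquad V(0)\le0\le U(0).
\end{equation}

\medskip\noindent\emph{Step 4: a separating function.} We construct a $4r$-Lipschitz function $\psi$ on $Z$ and compact sets $P_\pm\subset Z$ containing $0$ such that $0\le\psi(0)\le\mu$ and
\begin{equation}\label{between}
\begin{aligned}
U&\le\psi\ \text{ on }P_+,&U&\le\psi-r^{n+3}\ \text{ on }\partial P_+,\\
V&\ge\psi-\mu\ \text{ on }P_-,\qquad&V&\ge\psi-\mu+r^{n+3}\ \text{ on }\partial P_- .
\end{aligned}
\end{equation}
Boundaries are taken in $Z$. If $Z=\{0\}$, we take $\psi=U(0)$ and $P_\pm=Z$. Assume now that $Z\ne\{0\}$.

Outside a fixed ball, $U$ and $V$ are constants $U_\infty$ and $V_\infty$, and $V_\infty-U_\infty\ge\beta-Cr\ge\beta/2$. One of these constants has absolute value at least $\beta/4$. Outside the concentric ball with radius larger by $1$, we replace both $U$ and $V$ by that constant. This does not decrease $U$ or increase $V$, and it preserves \eqref{sep}. So it suffices to obtain \eqref{between} for the modified functions.

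Tile $Z$ by closed cubes $Q$ of diameter $r/4$, and let $U_Q:=\sup_QU$ and $V_Q:=\inf_QV$. These numbers take at most $Cr^{-n}$ values. Hence there are open intervals $I_+\subset(r^2/2,r^2)$ and $I_-\subset(-r^2,-r^2/2)$ of length $r^{n+3}$ that contain none of them. Define
\[
\psi(x'):=\max\Big(-r^2,\ \sup_Q\big[\min(U_Q,r^2)-4r\dist(x',Q)\big]\Big).
\]
Cubes at distance at least $r/2$ from $x'$ do not contribute. So $|\psi|\le r^2$ and, by \eqref{sep},
\begin{equation}\label{psiQ}
\min(U_Q,r^2)\le\psi\le\max(V_Q+\mu,-r^2)\qquad\text{on }Q .
\end{equation}
In particular $0\le\psi(0)\le\mu$. Let $P_+$ be the union of the cubes with $-2r^2\le U_Q\le\inf I_+$, and $P_-$ the union of those with $\sup I_-\le V_Q\le2r^2$. These sets are bounded because of the modification, and they contain $0$ by \eqref{sep}. The inequalities on $P_\pm$ follow from \eqref{psiQ}.

A point of $\partial P_+$ lies in a cube of $P_+$ and also in a cube with $U_Q<-2r^2$ or $U_Q\ge\sup I_+$. In the first case $U\le\psi-r^2$ at that point. In the second case $U\le\inf I_+$ and $\psi\ge\sup I_+$. Similarly, at a point of $\partial P_-$ either $V\ge\psi+r^2$, or $V\ge\sup I_-$ and $\psi\le\inf I_-+\mu$. This proves \eqref{between}.

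\medskip\noindent\emph{Step 5: conclusion.} Apply Corollary~\ref{co:resolvent} in $Z$ to $\psi$ and the convex set $\partial\sigma(p)-z_0$. We obtain a $4r$-Lipschitz function $\psi_a$ and a vector field $z_a$ with
\[
\kappa:=-\divo z_a=\frac{\psi-\psi_a}a,\qquad|\psi-\psi_a|\le Cr^{n+4}.
\]
If $Z=\{0\}$, we take $\psi_a=\psi$ and $z_a=0$. Set
\[
\Phi_\pm(x):=p\cdot x+\psi_a(x')\pm2A_1\min(|x''|,r)^2,\qquad z(x):=z_0+z_a(x').
\]
We have $|\nabla\Phi_\pm-p|\le Cr$ and $\e\Lip(\kappa)\le8r^2$. By Lemma~\ref{le:cones}(c), $z\in\partial\sigma(\nabla\Phi_\pm)$ a.e. Thus \eqref{slopes} and \eqref{macro} hold with $d=d_j/2$.

On $K_\pm:=\{(x,t):x'\in P_\pm,\ |x''|\le r,\ |t|\le r\}$ we have, respectively,
\begin{align*}
\tilde u-\Phi_+-\lambda_1t-2A_1t^2&\le(U-\psi)(x')+a\kappa(x')-A_1(|x''|^2+t^2),\\
\tilde v-\Phi_--\lambda_2t+2A_1t^2&\ge(V-\psi)(x')+a\kappa(x')+A_1(|x''|^2+t^2).
\end{align*}
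At the origin both left-hand sides equal $a\kappa(0)-\psi(0)$. Recall that $|a\kappa|\le Cr^{n+4}$, that $0\le\psi(0)\le\mu$, and that $\e+\mu=o(a)$. By \eqref{between}, a point that maximizes the first left-hand side over $K_+$ up to $O(\e)$ is interior to $K_+$ and satisfies $\kappa(x')\ge\kappa(0)-o(1)$. A point that minimizes the second over $K_-$ up to $O(\e)$ is interior to $K_-$ and satisfies $\kappa(x')\le\kappa(0)+o(1)$.

Pass to a subsequence along which $\kappa(0)\to c_*\in[-\infty,\infty]$. After undoing the translations, we apply Theorem~\ref{th:stability} to $u^\e$ and to $\bar u$. It gives
\[
\lambda_1^*+\bar G(p_*,c)\le0\ \text{ for real }c\le c_*,\qquad\lambda_2^*+\bar G(p_*,c)\ge0\ \text{ for real }c\ge c_* .
\]
By \eqref{coercive} and \eqref{bounds}, $c_*$ is finite. Taking $c=c_*$ we get $\lambda_1^*\le\lambda_2^*$, which contradicts \eqref{gap}. \qed

\section{Facet velocities and pinning}\label{sec:examples}

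A single smooth test pair gives bounds on the effective velocity.

\begin{lemma}\label{le:bounds}
If $(\psi,h)$ is a test pair at $p$, $\psi\in C^1$, and $p+\nabla\psi$ does not vanish, then
\[
\min_\Tn G(p+\nabla\psi,c+f-h)\le\bar G(p,c)\le\max_\Tn G(p+\nabla\psi,c+f-h).
\]
\end{lemma}

\begin{proof}
Test $v_\delta$ from both sides with $(\psi,h)$ and $k=A|\xi|^2$. At the extremum points $q=p+\nabla\psi(y)$, and $x-y\to0$ as $A\to\infty$. Then let $\delta\to0$.
\end{proof}

We write $\langle\cdot\rangle$ for the mean of a periodic function. For $\nu\in\mathcal S^{n-1}$, let $\M$ be the average along $Z=N_\nu^\perp$ as in the proof of Lemma~\ref{le:fields}. The next theorem covers all facet normals of $\W$. Part (b) is the counterpart of the planar law found in \cite{BMN}.

\begin{theorem}\label{th:facet}
\begin{enumerate}
\item If $Z^\perp\cap\Z^n=\{0\}$, then $\bar g(\nu,c)=g(\nu,c+\langle f\rangle)$.
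\item Suppose that $\dim Z=n-1$ and that $\nu$ is parallel to an integer vector. Write $\M f(y)=f_\nu(\nu\cdot y)$ and $b(s):=g(\nu,c+f_\nu(s))$. Then
\[
\bar g(\nu,c)=\begin{cases}\langle1/b\rangle^{-1}&\text{if $b$ has no zero},\\0&\text{otherwise}.\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
All elements of $\CC_\nu$ are $Z$-invariant. So $(\psi,f-\M f)$ is a test pair for every Lipschitz $\psi\in\CC_\nu$. In case (a) we have $\M f=\langle f\rangle$, and we use Lemma~\ref{le:bounds} with $\psi=0$.

In case (b), for $\tau>0$ let $\chi:=(|b|+\tau)^{-1}/\langle(|b|+\tau)^{-1}\rangle$. There is $\psi\in\CC_\nu$ with $\nu+\nabla\psi(y)=\chi(\nu\cdot y)\nu$, and so $\min\chi b\le\bar g(\nu,c)\le\max\chi b$. Let $\tau\to0$. If $b$ has no zero, then $\chi b\to\langle1/b\rangle^{-1}$ uniformly. If it has a zero, then $\langle1/|b|\rangle=\infty$ because $b$ is Lipschitz, and $\chi b\to0$ uniformly.
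\end{proof}

Pinning is not limited to facet normals or to rational directions.

\begin{theorem}\label{th:pinning}
Let $\W=[-1,1]^n$ and $g(\nu,s)=s$. Suppose that $\langle f\rangle=0$ and that $f\ge c_1>0$ near the hyperplanes $\{y_i\in\Z\}$, $1\le i\le n$. Then
\[
\bar g(\nu,c)=0\qquad\text{for all }\nu\in\mathcal S^{n-1}\text{ and }-c_1\le c\le0 .
\]
\end{theorem}

\begin{proof}
Given $\tau>0$, choose a smooth positive $1$-periodic $\chi$ with mean $1$ that is at most $\tau$ outside a small neighborhood of $\Z$. There is $\psi\in\CC_\nu$ with $\nu+\nabla\psi(y)=(\nu_i\chi(y_i))_i$. If $c\ge-c_1$, then $c+f\ge0$ wherever $|\nu+\nabla\psi|>\tau$. Lemma~\ref{le:bounds} with $h=0$ gives $\bar g(\nu,c)\ge-C\tau$, and so $\bar g(\nu,c)\ge0$.

Now let $c<0$. Set $w(y):=\min_x[v_\delta(x)+A|x-y|^2]$, $\psi:=\Pi_\nu(w-f)$ and $h:=\psi-w+f$. We test $v_\delta$ from below with $(\psi,h)$ and $k=A|\xi|^2$. At any minimum point $(x,y)$, the point $y$ minimizes $w-\psi=f-h$, which has mean zero. Hence $c+f(x)-h(y)<0$ for large $A$, and the supersolution inequality gives $-\delta v_\delta(x)\le0$. Thus $\bar g(\nu,c)\le0$. The case $c=0$ follows by continuity.
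\end{proof}

In this medium the cubes $[-R,R]^n$ with $R\ge(n-1)/c_1$ have effective velocity zero, although with the averaged force $\langle f\rangle=0$ they would vanish in finite time.

\appendix
\section{The resolvent problem for Lipschitz data}\label{sec:resolvent}

We need the resolvent problem on the whole space, because the subspaces $Z$ need not be compatible with the lattice. If $\theta$ is $L$-Lipschitz on $\R^k$ and $\theta=\divo Y$, averaging over balls of radius $r$ gives $|\theta|\le Lr+k\|Y\|_\infty/r$. Hence
\begin{equation}\label{interp}
\|\theta\|_\infty\le2\sqrt{kL\|Y\|_\infty}.
\end{equation}

\begin{lemma}\label{le:resolvent}
Let $E\in C^\infty(\R^k)$ have a bounded and uniformly positive Hessian, let $a>0$, and let $\phi$ be $L$-Lipschitz. Then
\[
w-a\divo\nabla E(\nabla w)=\phi
\]
has an $L$-Lipschitz solution $w\in C^2(\R^k)$. If $\phi$ is periodic, $w$ can be taken to be the periodic minimizer of $\int aE(\nabla w)+\frac12(w-\phi)^2$.
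\end{lemma}

\begin{proof}
Let $\phi$ be periodic. Testing the difference of two Euler--Lagrange equations with $(w_1-w_2)_+$ shows that the minimizer depends monotonically on $\phi$. Comparing $\phi$ with $\phi(\cdot+e)+L|e|$ gives the Lipschitz bound. Elliptic regularity \cite{GT} then gives interior $C^{2,\alpha}$ estimates.

For general $\phi$, extend its restriction to $[-R,R]^k$ by even reflections to a periodic $L$-Lipschitz function $\phi_R$. By \eqref{interp}, the corresponding solutions satisfy $|w_R-\phi_R|\le C$ independently of $R$. A subsequence converges in $C^2_{\rm loc}$ as $R\to\infty$.
\end{proof}

\begin{corollary}\label{co:resolvent}
Let $K\subset\R^k$ be compact and convex with support function $\sigma_K$, let $a>0$, and let $\phi$ be $L$-Lipschitz. There are an $L$-Lipschitz function $w$ and a vector field $z:\R^k\to K$ such that
\[
w-a\divo z=\phi,\qquad z\cdot\nabla w=\sigma_K(\nabla w)\ \text{ a.e.},\qquad|w-\phi|\le C(K,k)\sqrt{aL}.
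\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{le:resolvent} with $E=\rho_{1/j}*\sigma_K+|\cdot|^2/(2j)$ to obtain $w_j$, and let $z_j:=\nabla E(\nabla w_j)$. Then $\dist(z_j,K)\le L/j$, and by convexity $z_j\cdot\nabla w_j\ge\sigma_K(\nabla w_j)-C/j$. By \eqref{interp}, along a subsequence $w_j\to w$ locally uniformly and $z_j\to z$ weakly-$*$. The limit satisfies $z\in K$, the equation and the stated bound. For nonnegative $\chi\in C_c^\infty(\R^k)$,
\[
\int\chi\,z_j\cdot\nabla w_j=-\int w_j\Big(z_j\cdot\nabla\chi+\chi\,\frac{w_j-\phi}a\Big)\to\int\chi\,z\cdot\nabla w .
\]
Lower semicontinuity gives $\sigma_K(\nabla w)\le z\cdot\nabla w$ a.e. The opposite inequality holds because $z\in K$.
\end{proof}

\end{document}
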